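\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathtools,lmodern}
\usepackage[a4paper]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Pairs}{\mathcal{P}}
\newcommand{\e}{\operatorname{e}}
\newcommand{\meas}{\operatorname{meas}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\indic}{\boldsymbol{1}}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\DeclarePairedDelimiter\floor{\lfloor}{\rfloor}

\title[Summatory functions on Beatty sets]{An elementary proof of the metric estimate for summatory arithmetic functions on Beatty sets}
\author{Claude}
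\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f\colon\NN\to\CC$ satisfy a mild growth condition, and let $\B(\alpha)$ be the Beatty set of~$\alpha$. Technau and Zafeiropoulos proved that, for almost every $\alpha>1$,
\[
\abs[\Big]{\sum_{\substack{m\leq x\\ m\in\B(\alpha)}}f(m)-\frac1\alpha\sum_{m\leq x}f(m)}^2
\ll_{f,\alpha,\varepsilon}(\log x)(\log\log x)^{3+\varepsilon}\sum_{m\leq x}\abs{f(m)}^2 .
\]
They deduce this from an inequality of Lewko and Radziwi\l\l, which depends on sharp bounds for GCD sums and on the Carleson--Hunt theorem. We give a self-contained proof. The GCD sums are replaced by the fact that an integer $k$ has $O(\log k)$ prime factors. Only the weak form of Carleson's inequality is needed, and we prove it from scratch by trisecting intervals, without the theory of singular integrals.
\end{abstract}

\maketitle

\section{Introduction}

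The \emph{Beatty set} of a real number $\alpha>1$ is $\B(\alpha)=\{\floor{n\alpha}:n\in\NN\}$. It has density $1/\alpha$. For an arithmetic function $f\colon\NN\to\CC$, put
\[
S_\alpha(f,x)=\sum_{\substack{1\leq m\leq x\\ m\in\B(\alpha)}}f(m),\qquad
S(f,x)=\sum_{1\leq m\leq x}f(m),\qquad
\norm{f\rvert_x}_2^2=\sum_{1\leq m\leq x}\abs{f(m)}^2 .
\]
One expects $S_\alpha(f,x)$ to be close to $\alpha^{-1}S(f,x)$. Our subject is the main theorem of~\cite{TZ}, which confirms this for almost every~$\alpha$.

\begin{thm}[Technau--Zafeiropoulos]\label{thm:TZ}
Suppose that $f\colon\NN\to\CC$ satisfies
\begin{equation}\label{eq:growth}
\limsup_{r\to\infty}\frac{\norm{f\rvert_{2^{r+1}}}_2}{\norm{f\rvert_{2^r}}_2}<\infty .
\end{equation}
Then for all $\alpha>1$ outside a null set depending only on $f$, all $\varepsilon>0$ and all $x\geq8$,
\begin{equation}\label{eq:main}
S_\alpha(f,x)-\alpha^{-1}S(f,x)\ll_{f,\alpha,\varepsilon}
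\norm{f\rvert_x}_2(\log x)^{\frac12}(\log\log x)^{\frac32+\varepsilon}.
\end{equation}
\end{thm}

Constants implied by $\ll$ and $O$ are absolute unless a subscript says otherwise. We write $\e(t)=\exp(2\pi it)$ and $\psi(t)=t-\floor{t}-\frac12$. The Lebesgue measure of $E$ is denoted by $\abs{E}$ or $\meas E$.

\medskip

Some $\alpha$ must be excluded, as one sees by taking for $f$ the indicator function of a Beatty set. Abercrombie~\cite{Ab} treated the divisor function, with error term $x^{5/7+\varepsilon}$ for almost every~$\alpha$. Abercrombie, Banks and Shparlinski~\cite{AbBS} then obtained the error term $x^{3/4+\varepsilon}(1+\max_{m\leq x}\abs{f(m)})$ for arbitrary~$f$. Theorem~\ref{thm:TZ} gives square-root cancellation, and it is shown in~\cite{TZ} that at most the logarithmic factors can be improved.

The deduction in~\cite{TZ} is brief because the work is done by a maximal inequality of Lewko and Radziwi\l\l~\cite[Theorem~5]{LR}, which refines one of Aistleitner, Berkes and Seip~\cite{AiBS}. That inequality combines estimates for GCD sums with the theorem of Carleson~\cite{Ca} and Hunt~\cite{Hu} on Fourier series. Further proofs of Carleson's theorem were given by Fefferman~\cite{Fe} and by Lacey and Thiele~\cite{LT}. The shortest we know is the very recent one of Fragkos and Krause~\cite{FK}; see also \cite{FK2,DP}.

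\section{Main results}

We give a new proof of Theorem~\ref{thm:TZ}, exactly as stated. Beyond basic integration theory, Parseval's identity and the Borel--Cantelli lemma, the only result we quote is Mertens' bound \cite[Theorem~429]{HW}
\begin{equation}\label{eq:Mertens}
\prod_{p\leq y}(1-1/p)^{-1}\ll\log y\qquad(y\geq2).
\end{equation}

For a measurable function $g$ on $[0,1)$, define the \emph{weak $L^2$ norm}
\[
\norm{g}_*=\sup_E\ \abs{E}^{-1/2}\int_E\abs{g},
\]
where $E$ runs over the subsets of $[0,1)$ of positive measure. Throughout, $X\geq8$ is an integer, $a_1,\dots,a_X$ are complex numbers, and $\norm{a}^2=\sum_{m\leq X}\abs{a_m}^2$. Theorem~\ref{thm:TZ} follows quickly from the first of the next two theorems, and we derive the first from the second.

\begin{thm}\label{thm:saw}
The function $\Psi^*(\lambda)=\max_{x\leq X}\abs[\big]{\sum_{m\leq x}a_m\psi(m\lambda)}$ satisfies
\[
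\norm{\Psi^*}_*\ll\norm{a}\log\log X .
\]
\end{thm}

\begin{thm}[Carleson]\label{thm:Carleson}
The function $F^*(t)=\max_{x\leq X}\abs[\big]{\sum_{m\leq x}a_m\e(mt)}$ satisfies
\[
\norm{F^*}_*\ll\norm{a}.
\]
\end{thm}

Neither statement is new: they are weak forms of the inequalities of Lewko--Radziwi\l\l\ and Carleson--Hunt. Our contribution lies in their proofs. For a reader who grants Carleson's theorem, as \cite{TZ} and \cite{LR} do, the proof of Theorem~\ref{thm:TZ} ends with Section~\ref{sec:arith}. Section~\ref{sec:Carleson} proves Theorem~\ref{thm:Carleson}.

\section{Where the simplification comes from}

The shortest earlier route to Theorem~\ref{thm:TZ} that we know consists of \cite{TZ}, \cite{LR} and~\cite{FK}. We keep its outline and dispense with the hardest part of each of the last two papers.

Lewko and Radziwi\l\l\ split the Fourier series of $\psi$ according to whether the frequency has a prime factor exceeding a power of $\log X$. The frequencies with no such factor are handled by the Carleson--Hunt inequality and~\eqref{eq:Mertens}. We take this step from them, and the final Borel--Cantelli argument is the standard one used in~\cite{TZ}. For the remaining frequencies they pass to a random model of the zeta function. They then use a majorant principle, high moments of random sums over primes, and their bound for the spectral norm of GCD matrices, which comes from high moments of a random Euler product.

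These tools allow for arbitrary dilation factors, whereas ours are just $1,\dots,X$. The frequencies that matter are therefore at most a power of $X$, and have $O(\log X)$ prime factors. One application of the Cauchy--Schwarz inequality then replaces all of the above (Lemma~\ref{lem:rough}). Weighting that inequality by a divisor sum is a familiar device; see, for example,~\cite{AiBSW}. We also use completion of sums in place of the Rademacher--Menshov argument. Finally, $\norm{\cdot}_*$ is a norm and suffices for the Borel--Cantelli lemma, so we need no strong $L^2$ bound for~$F^*$, and hence no $L^p$ estimates or interpolation.

Our proof of Theorem~\ref{thm:Carleson} has the same plan as that of Fragkos and Krause, parts of which go back to Carleson. One greedily selects separated frequencies at which a local Fourier coefficient exceeds~$\delta$, groups the scales by the largest coefficient met so far, and moves to a selected frequency in each group. Lemmas~\ref{lem:select} and~\ref{lem:model} are versions of their Lemma~4 and their concluding argument. Most of their work lies in an estimate for a single frequency \cite[Proposition~1]{FK}. It uses two shifted grids, an iterated stopping time, three auxiliary lemmas, the $L^2$ and BMO theory of the maximal Hilbert transform, and a weighted inequality of Fefferman and Stein.

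We avoid all this by first writing the partial sums as averages of sums of orthogonal step functions. This is a triadic variant of Petermichl's averaging of dyadic shifts~\cite{Pe}; a related model with Walsh modulations appears in~\cite{KTZ}. For these sums the single-frequency estimate (Lemma~\ref{lem:one}) comes from telescoping one convex function, as in the classical bound for the time a martingale spends near zero, followed by the stopping argument of John and Nirenberg~\cite{JN}.

\section{Proofs}

\subsection{Preliminaries}

By Tonelli's theorem, $\norm{\cdot}_*$ obeys the triangle inequality for series and for integrals over a parameter. By the Cauchy--Schwarz inequality, $\norm{g}_*\leq\norm{g}_{L^2[0,1)}$. Moreover,
\begin{equation}\label{eq:weak}
M\leq\norm{g}_*\leq2M,\qquad\text{where}\quad M=\sup_{s>0}\ s\,\bigl(\meas\{\abs{g}>s\}\bigr)^{1/2}.
\end{equation}
For the lower bound take $E=\{\abs{g}>s\}$. For the upper bound use
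$\int_E\abs{g}\leq\int_0^\infty\min(\abs{E},M^2/s^2)\dd s=2M\abs{E}^{1/2}$.

Let $\alpha>1$ be irrational and put $\lambda=1/\alpha$. A positive integer $m$ belongs to $\B(\alpha)$ exactly when $[m\lambda,(m+1)\lambda)$ contains an integer. This interval has irrational endpoints and length less than~$1$, so
\begin{equation}\label{eq:indicator}
\indic_{\B(\alpha)}(m)=\floor{(m+1)\lambda}-\floor{m\lambda}=\lambda+\psi(m\lambda)-\psi((m+1)\lambda).
\end{equation}

\subsection{Proofs of Theorems~\ref{thm:saw} and~\ref{thm:TZ}}\label{sec:arith}

Put $y=(\log X)^5$, and call $j\in\NN$ \emph{smooth} if it has no prime factor exceeding~$y$. In $L^2[0,1)$ we have
\[
\psi(t)=-\sum_{j\geq1}\frac{\sin(2\pi jt)}{\pi j}=\psi_1(t)+\psi_2(t),
\]
where $\psi_1$ collects the smooth $j$ and $\psi_2$ the others.

\begin{lem}\label{lem:rough}
We have $\displaystyle\int_0^1\abs[\Big]{\sum_{m\leq X}a_m\psi_2(m\lambda)}^2\dd\lambda\ll\frac{\norm{a}^2}{(\log X)^2}$.
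\end{lem}

\begin{proof}
Let $\sum_{jm=k}$ run over the factorisations of $k$ with $m\leq X$ and $j$ not smooth, and put $W(k)=\sum_{jm=k}1/j$. Each such $j$ equals $pd$, where $p>y$ is a prime factor of $k$ and $d\leq k$. There are $O(\log k)$ choices for~$p$. Also $1/j=m/k$. These two remarks give
\[
W(k)\ll(\log 2k)^2/y\qquad\text{and}\qquad W(k)\leq X^2/k .
\]
By Parseval's identity and the Cauchy--Schwarz inequality, the integral is
\[
\frac1{2\pi^2}\sum_{k\geq1}\abs[\Big]{\sum_{jm=k}\frac{a_m}{j}}^2
\leq\sum_{k\geq1}W(k)\sum_{jm=k}\frac{\abs{a_m}^2}{j}
\leq\sum_{m\leq X}\abs{a_m}^2\sum_{j\geq1}\frac{W(jm)}{j}.
\]
Use the first bound on $W$ for $j\leq X^3$ and the second for $j>X^3$. The last inner sum is then $\ll(\log X)^3/y+1/X\ll(\log X)^{-2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:saw}]
Define $\Psi_1^*$ and $\Psi_2^*$ like $\Psi^*$, with $\psi_1$ and $\psi_2$ in place of~$\psi$. Then $\Psi^*\leq\Psi_1^*+\Psi_2^*$, and
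\[
\Psi_1^*(\lambda)\leq\sum_{j\text{ smooth}}\frac{F^*(j\lambda)+F^*(-j\lambda)}{j}.
\]
Each function $\lambda\mapsto F^*(\pm j\lambda)$ has the same distribution on $[0,1)$ as~$F^*$. So \eqref{eq:weak}, Theorem~\ref{thm:Carleson} and \eqref{eq:Mertens} give
\[
\norm{\Psi_1^*}_*\ll\norm{a}\prod_{p\leq y}(1-1/p)^{-1}\ll\norm{a}\log\log X .
\]

For $x\leq X$, the indicator of the condition $1\leq m\leq x$ is $\int_{-1/2}^{1/2}\e(m\theta)\sum_{1\leq n\leq x}\e(-n\theta)\dd\theta$. Summing the geometric series, we get
\[
\Psi_2^*(\lambda)\leq\int_{-1/2}^{1/2}\abs[\Big]{\sum_{m\leq X}a_m\e(m\theta)\psi_2(m\lambda)}\min(X,1/\abs{\theta})\dd\theta .
\]
The factor $\min(X,1/\abs{\theta})$ has integral $O(\log X)$. Minkowski's inequality and Lemma~\ref{lem:rough}, applied to the coefficients $a_m\e(m\theta)$, now show that $\norm{\Psi_2^*}_*\leq\norm{\Psi_2^*}_{L^2[0,1)}\ll\norm{a}$.
\end{proof}

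\begin{proof}[Proof of Theorem~\ref{thm:TZ}]
For irrational $\lambda=1/\alpha\in(0,1)$, let $D(x,\lambda)$ be the left side of~\eqref{eq:main}. By~\eqref{eq:indicator},
\[
D(x,\lambda)=\sum_{1\leq m\leq x}f(m)\psi(m\lambda)-\sum_{2\leq m\leq x+1}f(m-1)\psi(m\lambda).
\]
Let $r\geq3$, and apply Theorem~\ref{thm:saw} to both sums, with $X=2^r+1$ and with $f$ cut off at~$2^r$. By~\eqref{eq:weak},
\[
\meas\Bigl\{\lambda:\max_{x\leq2^r}\abs{D(x,\lambda)}>r^{\frac12}(\log r)^{\frac32+\varepsilon}\norm{f\rvert_{2^r}}_2\Bigr\}\ll\frac1{r(\log r)^{1+2\varepsilon}} .
\]
The right side is summable, so almost every $\lambda$ lies in only finitely many of these sets. If $2^{r-1}<x\leq2^r$ and $r$ is large, then $\norm{f\rvert_{2^r}}_2\ll_f\norm{f\rvert_x}_2$ by~\eqref{eq:growth}. This proves \eqref{eq:main} for almost every $\alpha$ and all large~$x$. The remaining bounded range of $x$ is covered by the trivial estimate $\abs{D(x,\lambda)}\leq\sqrt{x}\,\norm{f\rvert_x}_2$. The union of the null sets for $\varepsilon=1,\frac12,\frac13,\dots$ serves for every $\varepsilon>0$.
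\end{proof}

\subsection{Proof of Theorem~\ref{thm:Carleson}}\label{sec:Carleson}

Fix an interval $I_0$, an integer $K\geq1$ and a function $F\in L^2(I_0)$, and write $\norm{F}^2=\int_{I_0}\abs{F}^2$. All intervals are closed on the left and open on the right. Let $\D$ consist of the intervals obtained by cutting $I_0$ into $3^k$ equal parts, for $0\leq k<K$. For $t\in I_0$, let $I_0\supset I_1\supset\dots\supset I_{K-1}$ be the members of $\D$ that contain~$t$. The symbol $I'$ stands for one of the three thirds of~$I$.

Let $h_I$ take the values $1$, $\e(1/3)$, $\e(2/3)$ on the successive thirds of~$I$, and vanish elsewhere. As $h_I$ has mean zero and is constant on each third, the functions $h_I$ with $I\in\D$ are orthogonal. For $\xi\in\RR$ put
\begin{gather*}
A_I(\xi)=\frac1{\abs{I}}\int_IF(s)\e(-\xi s)\dd s,\qquad
c_I(\xi)=\frac1{\abs{I}}\int_IF(s)\e(-\xi s)\overline{h_I(s)}\dd s,\\
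\sigma_I(\xi)=\max_{I'}\abs{A_{I'}(\xi)},\qquad
T(\xi,t)=\sum_{0\leq k<K}c_{I_k}(\xi)h_{I_k}(t).
\end{gather*}
The numbers $A_I$ and $c_I$ are two of the three discrete Fourier coefficients of the triple $(A_{I'})$. Hence
\begin{equation}\label{eq:three}
A_I=\frac13\sum_{I'}A_{I'},\qquad
\abs{A_I}^2+\abs{c_I}^2\leq\frac13\sum_{I'}\abs{A_{I'}}^2\leq\sigma_I^2 .
\end{equation}
We shall bound $\sup_\xi\abs{T(\xi,t)}$, and then recover $F^*$ by averaging over~$I_0$.

Call $I\in\D$ \emph{good} if $\int_Q\abs{F}\leq\abs{Q}/3$ for all $Q\in\D$ with $Q\supseteq I$, and \emph{bad} otherwise. If $I$ is good, then $\abs{F}$ has mean at most $1$ on each~$I'$, so $\sigma_I\leq1$. A maximal bad interval $Q$ has $\int_Q\abs{F}>\abs{Q}/3$, and hence $\abs{Q}\leq9\int_Q\abs{F}^2$. Thus the bad intervals cover a set of measure at most $9\norm{F}^2$.

The first lemma says that, for one frequency, a run of small terms has a small sum, however long the run is.

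\begin{lem}\label{lem:one}
Let $J\in\D$, $\eta\in\RR$, $\rho>0$ and $N\in\NN$. For all $t\in J$ outside a set of measure at most $4^{-N}\abs{J}$, we have
\[
\abs[\Big]{\sum_{k_0\leq k\leq k_1}c_{I_k}(\eta)h_{I_k}(t)}\leq6N\sqrt\rho
\]
whenever all the $I_k$ in the sum are good, lie in $J$, and satisfy $\sigma_{I_k}(\eta)\leq\rho$.
\end{lem}

\begin{proof}
We omit $\eta$ from the notation. Put $b_I=c_I$ if $I$ is good and $\sigma_I\leq\rho$, and $b_I=0$ otherwise. We claim that
\begin{equation}\label{eq:packing}
\sum_{I\in\D,\ I\subseteq Q}\abs{b_I}^2\abs{I}\leq\rho\abs{Q}\qquad(Q\in\D).
\end{equation}
If $Q$ is bad, every term vanishes, so let $Q$ be good. Define $H(z)=\abs{z}^2$ for $\abs{z}\leq\rho$, and $H(z)=2\rho\abs{z}-\rho^2$ for $\abs{z}>\rho$. Then $H$ is convex on $\CC$, and $0\leq H(z)\leq2\rho\abs{z}$. Consider
\[
\Delta_I=\sum_{I'}\abs{I'}H(A_{I'})-\abs{I}H(A_I).
\]
By convexity, $\Delta_I\geq0$. If $\sigma_I\leq\rho$, then $H$ is evaluated only where it equals $\abs{z}^2$, so $\Delta_I\geq\abs{c_I}^2\abs{I}$ by~\eqref{eq:three}. The sum in \eqref{eq:packing} is therefore at most the telescoping sum
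\[
\sum_{I\in\D,\ I\subseteq Q}\Delta_I=\sum_P\abs{P}H(A_P)-\abs{Q}H(A_Q)\leq2\rho\int_Q\abs{F}\leq\rho\abs{Q},
\]
where $P$ runs over the partition of $Q$ into intervals of length $3^{-K}\abs{I_0}$. This proves the claim. In particular, $\abs{b_I}\leq\sqrt\rho$.

For $t\in Q$, add up the terms $b_Ih_I(t)$ with $t\in I\subseteq Q$ in order of decreasing length, and let $Y_Q(t)$ be the largest modulus of a partial sum. Now stop adding as soon as the modulus exceeds $2\sqrt\rho$. The partial sum preceding the term of $I$ is constant on~$I$, so the stopped sum equals $\sum b_Ih_I$ over a fixed subfamily of the $I\subseteq Q$. By orthogonality and~\eqref{eq:packing}, its squared $L^2$ norm is at most $\rho\abs{Q}$. Hence the disjoint intervals $Q_\nu$ on which we stop, each a third of a member of~$\D$, have total length at most $\abs{Q}/4$.

On $Q_\nu$ we have $Y_Q\leq3\sqrt\rho+Y_{Q_\nu}$, where $Y_{Q_\nu}=0$ if $Q_\nu\notin\D$. Elsewhere $Y_Q\leq2\sqrt\rho$. Induction on $N$, starting from the trivial case $N=0$, gives
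\[
\meas\{t\in Q:Y_Q(t)>3N\sqrt\rho\}\leq4^{-N}\abs{Q}.
\]
Take $Q=J$. The sum in the lemma is a difference of two partial sums, so its modulus is at most $2Y_J(t)$.
\end{proof}

The second lemma says that a few frequencies account for all the large terms.

\begin{lem}\label{lem:select}
Let $\delta=3^{-n}$ with $n\in\NN$. There are a finite set $\Pairs\subset\D\times\RR$ and a set $Z\subseteq I_0$ with
\[
\sum_{(J,\eta)\in\Pairs}\abs{J}\leq9\delta^{-2}\norm{F}^2,\qquad\abs{Z}\leq9\delta\norm{F}^2,
\]
and with the following property. If $I\in\D$, $I\not\subseteq Z$ and $\sigma_I(\xi)>\delta$, then some $(J,\eta)\in\Pairs$ satisfies $J\supseteq I$ and $\abs{\xi-\eta}\abs{I}<\delta^{-3}$.
\end{lem}

\begin{proof}
Put $R=\delta^{-3}$. Go through the intervals $J\in\D$ in order of decreasing length. At $J$, keep adding pairs $(J,\eta)$ to $\Pairs$ as long as there is an $\eta$ such that
\begin{enumerate}
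\item[(i)] $\sigma_J(\eta)>\delta$;
\item[(ii)] fewer than $R$ of the pairs $(J_1,\eta_1)$ chosen so far have $J_1\supseteq J$;
\item[(iii)] every pair counted in (ii) satisfies $\abs{\eta-\eta_1}\abs{J}\geq R$.
\end{enumerate}
By (ii) the process ends. Let $L=\sum_{\Pairs}\abs{J}$, and let $Z$ be the set of points that lie in $J$ for at least $R$ chosen pairs. Then $\abs{Z}\leq L/R$. If $I\not\subseteq Z$ and $\sigma_I(\xi)>\delta$, then $(I,\xi)$ satisfied (i) and (ii) when we left~$I$. So it violated (iii), which is the property claimed.

It remains to bound~$L$. For each chosen pair take a third $J'$ with $\abs{A_{J'}(\eta)}>\delta$. Let $G(s)$ be the sum of the functions $\indic_{J'}(s)\e(\eta s)$, each multiplied by the unimodular constant that makes its inner product with $F$ positive. Then $\int F\overline{G}\geq\delta L/3$. By (ii), the summand of $(J,\eta)$ overlaps fewer than $R$ earlier summands. Its inner product with one of these is, up to a unimodular factor, the integral of $\e((\eta-\eta_1)s)$ over an interval. By (iii), this has modulus at most $1/(\pi\abs{\eta-\eta_1})\leq\abs{J}/(\pi R)$. Therefore
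\[
\int\abs{G}^2\leq\sum_{\Pairs}\Bigl(\frac{\abs{J}}3+2R\,\frac{\abs{J}}{\pi R}\Bigr)\leq L .
\]
The Cauchy--Schwarz inequality gives $\delta L/3\leq\norm{F}\sqrt L$, so $L\leq9\delta^{-2}\norm{F}^2$.
\end{proof}

\begin{lem}\label{lem:model}
For every $s>0$ we have $\meas\{t\in I_0:\sup_\xi\abs{T(\xi,t)}>s\}\ll\norm{F}^2/s^2$.
\end{lem}

\begin{proof}
By homogeneity in $F$, it is enough to show that $\sup_\xi\abs{T(\xi,t)}\ll1$ outside a set of measure $O(\norm{F}^2)$. Remove the bad intervals. For each $\delta=3^{-n}$, remove the set $Z$ of Lemma~\ref{lem:select}. For each of the corresponding pairs $(J,\eta)$, remove also the exceptional set of Lemma~\ref{lem:one} with $\rho=10\delta$ and $N=3n$, which has measure at most $\delta^3\abs{J}$. The total measure removed is at most
\[
9\norm{F}^2+\sum_{n\geq1}18\cdot3^{-n}\norm{F}^2=18\norm{F}^2 .
\]

Fix a remaining point $t$ and any $\xi\in\RR$. All the $I_k$ are good, so the non-decreasing sequence $\mu_k=\max_{l\leq k}\sigma_{I_l}(\xi)$ is bounded by~$1$. The terms of $T(\xi,t)$ with $\mu_k=0$ vanish. Divide the other indices into blocks, the $n$th block being defined by $\delta<\mu_k\leq3\delta$ with $\delta=3^{-n}$. It suffices to show that this block contributes $O(n3^{-n/2})$.

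Suppose that the block is non-empty, and let $k_0$ be its first index. Then $\sigma_{I_{k_0}}(\xi)>\delta$, so Lemma~\ref{lem:select} supplies a pair $(J,\eta)$ with $J\supseteq I_{k_0}$ and $\abs{\xi-\eta}\abs{I_{k_0}}<3^{3n}$. The indices $k<k_0+4n$ of the block contribute at most $12n\delta$ in modulus, by~\eqref{eq:three}. For its other indices put
\[
d_k=2\pi\abs{\xi-\eta}\abs{I_k}\leq2\pi\delta\,3^{k_0+4n-k}.
\]
With $z=\e((\eta-\xi)t)$, the functions $\e(-\xi\,\cdot)$ and $z\e(-\eta\,\cdot)$ differ by at most $d_k$ on~$I_k$. Since $\abs{F}$ has mean at most $1$ on each third of~$I_k$, it follows that
\[
\abs{c_{I_k}(\xi)-zc_{I_k}(\eta)}\leq d_k,\qquad\sigma_{I_k}(\eta)\leq3\delta+d_k\leq10\delta .
\]
By the first inequality, replacing $c_{I_k}(\xi)$ by $zc_{I_k}(\eta)$ at these indices costs at most $\sum d_k\leq3\pi\delta$. By the second, Lemma~\ref{lem:one} applies to the resulting sum. The block thus contributes at most $12n\delta+3\pi\delta+18n\sqrt{10\delta}\ll n3^{-n/2}$.
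\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Carleson}]
Let $h=h_{[0,1)}$ and $\hat h(\theta)=\int_0^1h(s)\e(-\theta s)\dd s$. Since $h$ is a step function of mean zero, $\hat h(\theta)\ll\min(\abs{\theta},1/\abs{\theta})$. So the constants $\gamma_\pm=\int_0^\infty\abs{\hat h(\pm\theta)}^2\dd\theta/\theta$ are finite. We first check that they differ. With $\varphi=2\pi\theta/3$ we have
\[
\abs{\hat h(\theta)}^2=\frac{2(1-\cos\varphi)}{9\varphi^2}\Bigl(3+4\cos\bigl(\tfrac{2\pi}3-\varphi\bigr)+2\cos\bigl(\tfrac{4\pi}3-2\varphi\bigr)\Bigr).
\]
Taking the odd part and integrating by parts gives
\begin{equation}\label{eq:gamma}
\gamma_+-\gamma_-=\frac{8\sqrt3}9\int_0^\infty\frac{(1-\cos\varphi)^2\sin\varphi}{\varphi^3}\dd\varphi
=\frac{8\sqrt3}9\int_0^\infty\frac{(1-\cos\varphi)^3}{\varphi^4}\dd\varphi>0 .
\end{equation}

Now let $F_x(t)=\sum_{m\leq x}a_m\e(mt)$ and $F=F_X$, and fix $K$ with $3^K\geq X^2$. For $u,v\in[0,1)$, the two intervals $3^v[u-1,u)$ and $3^v[u,u+1)$ cover $[0,1)$, and $\int\abs{F}^2\leq3\norm{a}^2$ on each. Let $T_{u,v}(\xi,t)$ be the sum $T(\xi,t)$ formed with whichever of them contains $t$ as~$I_0$. By Lemma~\ref{lem:model} and~\eqref{eq:weak},
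\begin{equation}\label{eq:Tuv}
\norm[\Big]{\sup_\xi\abs{T_{u,v}(\xi,\cdot)}}_*\ll\norm{a}.
\end{equation}

Take $\xi=x+\frac12$ with $x\in\{1,\dots,X\}$, and write $\theta_m=m-\xi$. Fix $t$, $v$ and $k$, and put $\ell=3^{v-k}$. Then $I_k=[t-\ell w,\,t-\ell w+\ell)$, where $w$ is the fractional part of $t/\ell-3^ku$. A change of variable gives
\[
c_{I_k}(\xi)h_{I_k}(t)=\sum_{m\leq X}a_m\e(\theta_mt)\,\overline{\hat h(\theta_m\ell)}\,h(w)\e(-\theta_m\ell w).
\]
As $u$ runs over $[0,1)$, the number $w$ is uniformly distributed in $[0,1)$. So integration over $u$ turns $h(w)\e(-\theta_m\ell w)$ into $\hat h(\theta_m\ell)$. Integrating also over $v$ and summing over $k$, we obtain
\[
(\log3)\e(\xi t)\int_0^1\!\!\int_0^1T_{u,v}(\xi,t)\dd u\dd v
=\sum_{m\leq X}a_m\e(mt)\int_{3^{1-K}}^3\abs{\hat h(\theta_m\ell)}^2\frac{\dd\ell}{\ell}.
\]
Extending the last integral to $(0,\infty)$ makes it $\gamma_-$ for $m\leq x$ and $\gamma_+$ for $m>x$. The error is $\ll\theta_m^{-2}+9^{-K}\theta_m^2\ll\theta_m^{-2}$, because $\abs{\theta_m}\leq X$. As the $\theta_m$ are distinct half-integers, $\sum_m\theta_m^{-2}\ll1$. The right side therefore equals
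\[
\gamma_+F(t)-(\gamma_+-\gamma_-)F_x(t)+O(\norm{a}).
\]
By \eqref{eq:gamma} we may solve for $F_x(t)$, and so
\[
F^*(t)\ll\norm{a}+\abs{F(t)}+\int_0^1\!\!\int_0^1\sup_\xi\abs{T_{u,v}(\xi,t)}\dd u\dd v .
\]
The theorem follows from \eqref{eq:Tuv}, the bound $\norm{F}_*\leq\norm{a}$ and the triangle inequality.
\end{proof}

\section{Comments}

The same proof gives the version of Theorem~\ref{thm:TZ} for the sets $\{\floor{n\alpha+\beta}:n\in\NN\}$ with an integer $\beta\geq0$, which is also obtained in~\cite{TZ}. Such a set equals $\beta+\B(\alpha)$, so one only has to shift the coefficients before applying Theorem~\ref{thm:saw}. The terms with $m\leq\beta$ contribute $O_\beta(\norm{f\rvert_x}_2)$. We do not address the question, raised there, of general real~$\beta$.

Nor have we reproved the full inequality of Lewko and Radziwi\l\l. It bounds the strong $L^2$ norm and allows any $X$ distinct dilation factors, however large. Lemma~\ref{lem:rough} relies on the dilation factors being small, which is the case for Beatty sets.

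\end{document}
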